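\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bC{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\sF{\mathscr{F}}

\title[A short proof of boundedness for foliated surfaces]{A short proof of the boundedness of minimal partial du Val resolutions of foliated surfaces}
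\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.-A. Chen's theorem that the minimal partial du Val resolutions of foliated canonical models of general type with a given Hilbert function are bounded. Using only the vanishing theorem, adjunction and Mumford's regularity lemma, we cut out each surface by quartics, and its foliation by one section of $\Omega_{\bP^N}(7)$, with an explicit bound on $N$.
\end{abstract}

\maketitle

\section{Introduction}
McQuillan \cite{McQ} attached a canonical model $(X_c,\sF_c)$ to every foliated surface of general type. Hacon and Langer \cite{HL} proved that the models with a given Hilbert function $P(m)=\chi(X_c,mK_{\sF_c})$ are birationally bounded. Chen \cite{Chen} then introduced their minimal partial du Val resolutions, which form a set $\cS_P$ (Definition~\ref{def:SP}), and proved the following. The purpose of this paper is to give a simpler proof. (See Theorem~\ref{thm:main}.)

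\begin{thm}[Chen]\label{thm:intro}
For every function $P:\bZ_{\geq0}\to\bZ$ there are a projective morphism $\mu:\cX\to T$ of quasi-projective varieties and a family of foliations $\cF$ on $\cX$ over $T$ such that each member of $\cS_P$ is isomorphic to $(\cX_t,\cF|_{\cX_t})$ for some $t\in T$.
\end{thm}

Chen's proof starts from the bounds on singularities in \cite[Proposition 4.1]{HL}. It produces an ample divisor by the cone theorem, bounds the embedding dimensions in order to apply Langer's Reider-type theorem \cite{Lan01}, and builds the family from Chow varieties, relative hulls and Quot schemes. Passantino \cite{Pas} bounds the underlying surfaces more quickly, by combining the cone theorem with the Koll\'ar--Matsusaka inequalities \cite{KM} and Koll\'ar's boundedness theorem for polarized surfaces \cite{Kol85}. For the foliations he appeals to Theorem~\ref{thm:intro}. Lu, Wu and Xu \cite{LWX} obtain effective very ampleness on the same surfaces from a study of the Zariski decomposition of $K_\sF+\epsilon K_X$. Boundedness theorems for other classes of foliated surfaces are proved in \cite{SS,SSV,CZ} with the minimal model program.

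None of these results is used below. They are replaced by three short arguments.
\begin{enumerate}
\item The $\bQ$-index of $\sF_c$ is the first $m\geq1$ at which $P(m+1)-P(m)-mK_{\sF_c}^2$ attains its minimum (Proposition~\ref{prop:index}). So the singular points need not be counted.
\item If $H$ is an ample Cartier divisor and $H-K_X$ is nef and big, then $\Gamma+3H$ is nef for every curve $\Gamma$. This reduces base point freeness to a statement on one integral curve, whatever the singularities of $X$ are (Proposition~\ref{prop:embed}).
\item In the resulting embedding the surface is defined by quartics, and the foliation by a form $G_2\eta_1-G_1\eta_2$, where $\eta_i=x_0dx_i-x_idx_0$ and the $G_i$ are quintics. So a vector space of coefficients serves as the parameter space.
\end{enumerate}
From the theory of foliations we quote only local facts, on which the original proof also rests: McQuillan's list of the singularities of canonical models, and their Riemann--Roch contributions as computed in \cite{HL}. As an application we recover Passantino's numerical version of Theorem~\ref{thm:intro}, with explicit constants. (See Corollary~\ref{cor:num}.)

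Several ideas are borrowed. The polarization is Chen's, and its degree is bounded by the Hodge index theorem as in \cite{Pas}. Recovering singularities from the periodic terms of a Hilbert function is familiar for threefolds \cite{Fle}. Producing a section by counting the zeros of a Hilbert polynomial (as in \cite{Kol93}), proving freeness by restriction to curves (as in \cite{CFHR}), and describing foliations by polynomial $1$-forms (as in \cite{Jou}) are classical devices.

\section{Preliminaries}
The ground field is $\bC$. Curves are irreducible and reduced. Canonical models are allowed to be algebraic spaces. As in \cite{Chen}, the base and the total space of a family may be finite disjoint unions of varieties.

\subsection{Intersection theory on normal surfaces}
We use Mumford's pullback and intersection numbers for Weil divisors on a normal complete surface $X$; see \cite{Sak}. The Hodge index theorem holds for them, and distinct curves intersect non-negatively. Every curve $C\subset X$ satisfies
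\begin{equation}\label{eq:adj}
(K_X+C)\cdot C\geq-2.
\end{equation}
Indeed, let $\pi:Y\to X$ be the minimal resolution and $C'$ the strict transform of $C$. Then $\pi^*(K_X+C)=K_Y+C'+E$ with $E$ effective and exceptional, so $(K_X+C)\cdot C=2p_a(C')-2+E\cdot C'$.

\subsection{Foliations and their families}
A \emph{foliation} $\sF$ on a normal variety $X$ is a saturated subsheaf $T_\sF\subset T_X$ of rank one. We write $T_\sF\cong\cO_X(-K_\sF)$. A foliation is determined at the generic point, so it induces one on every normal birational model.

\begin{defn}\label{def:family}
Let $\mu:\cX\to T$ be a morphism with $\cX$ normal. A \emph{family of foliations} over $T$ is a foliation $\cF$ on $\cX$ with $T_\cF\subset T_{\cX/T}$.
\end{defn}

This is the condition verified in \cite{Chen}, although the definition there is worded with cotangent sheaves. Remark~\ref{rmk:cotangent} shows that our family satisfies that wording too. We shall use the following standard consequence of generic flatness.

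\begin{lem}\label{lem:generic}
Let $\cY\xrightarrow{\pi}\cX\to T$ be projective morphisms of quasi-projective varieties, with $T$ irreducible. Fix finitely many coherent sheaves on $\cX$ and $\cY$ and maps between them. Over a dense open subset of $T$, their kernels, images, duals and direct images $R^i\pi_*$ commute with restriction to fibers.
\end{lem}
\begin{proof}
If the terms and the cohomology of a bounded complex are flat over $T$, then its cohomology commutes with base change. By generic flatness this applies, after shrinking $T$, to a given map of sheaves, to the dual of a presentation by vector bundles, and to a \v Cech complex computing $R^i\pi_*$.
\end{proof}

A point $x$ of a foliated surface $(X,\sF)$ is \emph{canonical} (resp.\ \emph{terminal}) if, for every proper birational $\pi:Y\to X$ with $Y$ normal, the exceptional curves over $x$ have non-negative (resp.\ positive) coefficients in $K_{\pi^*\sF}-\pi^*K_\sF$.

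\begin{defn}
A \emph{canonical model} is a normal complete foliated surface $(X_c,\sF_c)$ all of whose points are canonical, such that $K_{\sF_c}$ is nef and has positive degree on every curve of negative self-intersection. It is \emph{of general type} if $K_{\sF_c}$ is big, that is, if $K_{\sF_c}^2>0$. Its \emph{$\bQ$-index} $i_\bQ(\sF_c)$ is the least $r\geq1$ such that $rK_{\sF_c}$ is Cartier wherever $K_{\sF_c}$ is $\bQ$-Cartier.
\end{defn}

On a canonical model of general type, $K_{\sF_c}\cdot C>0$ for every curve $C$. Otherwise the Hodge index theorem would give $C^2<0$, against the definition.

\subsection{Riemann--Roch and the index}
For a Weil divisor $D$ on a normal complete surface $X$ we have
\begin{equation}\label{eq:RR}
\chi(X,D)=\tfrac12D\cdot(D-K_X)+\chi(\cO_X)+\sum_{x\in\operatorname{Sing}X}a(x,D).
\end{equation}
Here $a(x,D)$ depends only on the isomorphism class of $\cO_X(D)$ near $x$, and is zero if $D$ is Cartier at $x$ (\cite[Section 3]{Lan00}, \cite[Section 1.1]{HL}).

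At a cyclic quotient singularity of type $\frac1n(1,q)$, with $\gcd(n,q)=1$, let $\cL_i$ be the eigensheaf of weight $i$ modulo $n$. By \cite[Example 5.6]{Lan00} (see also \cite[Section 1.1]{HL}),
\begin{equation}\label{eq:cyclic}
a(x,\cL_i)=\sum_{j=0}^{i-1}\left(\Big\{\frac{cj}{n}\Big\}-\frac{n-1}{2n}\right),\qquad qc\equiv-1\pmod n,
\end{equation}
where braces denote the fractional part. The formula is stated there for $0\leq i<n$. It holds for all $i\geq0$, because any $n$ consecutive terms add up to zero.

\begin{thm}[{\cite[Section 2]{HL}}]\label{thm:local}
Let $(X_c,\sF_c)$ be a canonical model and $x\in\operatorname{Sing}X_c$.
\begin{enumerate}
\item If $x$ is terminal, then it is a cyclic quotient singularity $\frac1n(1,q)$, and $\cO(mK_{\sF_c})\cong\cL_{mq}$ near $x$.
\item If $x$ is not terminal and $K_{\sF_c}$ is $\bQ$-Cartier but not Cartier at $x$, then $2K_{\sF_c}$ is Cartier at $x$, and $a(x,mK_{\sF_c})=-\frac12$ for odd $m$.
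\item If $K_{\sF_c}$ is not $\bQ$-Cartier at $x$, then $a(x,mK_{\sF_c})=-1$ for all $m\geq1$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:index}
The Hilbert function $P$ of a canonical model $(X_c,\sF_c)$ determines
\[v=K_{\sF_c}^2,\qquad w=K_{\sF_c}\cdot K_{X_c},\qquad r=i_\bQ(\sF_c).\]
In fact, the function $P(m+1)-P(m)-vm$ on $\bZ_{\geq1}$ attains its minimum exactly at the multiples of $r$.
\end{prop}
\begin{proof}
By \eqref{eq:RR} and Theorem~\ref{thm:local}, $P(m)=\frac12(vm^2-wm)+O(1)$. This determines $v$ and $w$. Put $\delta_x(m)=a(x,(m+1)K_{\sF_c})-a(x,mK_{\sF_c})$, so that
\[P(m+1)-P(m)-vm=\frac{v-w}{2}+\sum_{x}\delta_x(m).\]
If $K_{\sF_c}$ is Cartier at $x$, or is not $\bQ$-Cartier at $x$, then $\delta_x(m)=0$ for $m\geq1$. It suffices to show that at every other point, $\delta_x(m)$ is minimal exactly when $mK_{\sF_c}$ is Cartier at $x$.

In case (2) of Theorem~\ref{thm:local}, $\delta_x(m)$ is $-\frac12$ for even $m$ and $\frac12$ for odd $m$. In case (1), exchange the two coordinates and replace the generator of the group by its $q'$-th power, where $qq'\equiv1\pmod n$. The type becomes $\frac1n(1,q')$ and $\cO(mK_{\sF_c})$ becomes $\cL_m$. Now \eqref{eq:cyclic} gives $\delta_x(m)=\{-qm/n\}-\frac{n-1}{2n}$, which is minimal exactly when $n$ divides $m$.
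\end{proof}

\subsection{Vanishing and very ampleness}
In this subsection $X$ is a normal projective surface. We need the Kawamata--Viehweg vanishing theorem for surfaces and Mumford's regularity lemma.

\begin{thm}[{\cite[Theorem 5.1]{Sak}}]\label{thm:van}
If $D$ is a Weil divisor on $X$ and $D-K_X$ is nef and big, then $H^i(X,D)=0$ for $i>0$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.8.5]{Laz}}]\label{thm:reg}
Let $M$ be an ample, base point free Cartier divisor on a projective variety, and $\cG$ a coherent sheaf with $H^i(\cG(-iM))=0$ for all $i>0$. Then $\cG$ is globally generated, and $H^0(\cG(jM))\otimes H^0(M)\to H^0(\cG((j+1)M))$ is onto for all $j\geq0$.
\end{thm}

\begin{lem}\label{lem:nonvan}
Let $D$ be a Weil divisor and $L$ a nef and big Cartier divisor on $X$. If $D+L-K_X$ is nef and big, then $H^0(X,D+kL)\neq0$ for some $k\in\{1,2,3\}$.
\end{lem}
\begin{proof}
For $k\geq1$ we have $h^0(D+kL)=\chi(D+kL)$ by Theorem~\ref{thm:van}. By \eqref{eq:RR} this is a polynomial in $k$ of degree exactly two, so it has at most two zeros.
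\end{proof}

\begin{prop}\label{prop:embed}
Let $H$ be an ample Cartier divisor on $X$ with $H-K_X$ nef and big, and let $d\geq H^2$ be an integer. Then $A=72dH$ is very ample. The embedding $X\subset\bP^N$ given by $|A|$ is projectively normal, $X$ is cut out by quartics as a scheme, and $N\leq72^2d^3+1$.
\end{prop}
\begin{proof}
For every curve $\Gamma$, the divisor $\Gamma+3H$ is nef. Only its degree on $\Gamma$ is in question, and by \eqref{eq:adj}
\[(\Gamma+3H)\cdot\Gamma\geq(K_X+\Gamma)\cdot\Gamma+2H\cdot\Gamma\geq0.\]

We show that $M=24dH$ is base point free. By Lemma~\ref{lem:nonvan} there is a divisor $D\in|kH|$ with $k\in\{1,2,3\}$. Since $k$ divides $24$, there are no base points outside $D$. Let $x$ be a point of a component $C$ of $D$, and write $D=C+\Gamma_1+\dots+\Gamma_s$ as a sum of curves, with repetitions allowed. Then $s+1\leq H\cdot D\leq3d$, so $k+3s\leq9d$. Moreover
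\[(k+3s)H-C\sim\sum_{i=1}^s(\Gamma_i+3H)\]
is nef. Hence for $m>9d$, Theorem~\ref{thm:van} applies to the first two terms of
\[0\to\cO_X(mH-C)\to\cO_X(mH)\to\cO_C(mH)\to0.\]
For such $m$, every section of $\cO_C(mH)$ extends to $X$, and $H^1(\cO_C(mH))=0$. In particular $\chi(\cO_C((9d+1)H))\geq0$, that is, $p_a(C)\leq(9d+1)H\cdot C+1$. Therefore $M\cdot C\geq2p_a(C)$.

It follows that $H^1(\mathfrak m_x\cO_C(M))=0$. Otherwise duality would give a non-zero map $\mathfrak m_x\cO_C(M)\to\omega_C$. Such a map is injective with cokernel of finite length, and comparing Euler characteristics would give $M\cdot C-p_a(C)\leq p_a(C)-1$. So $\cO_C(M)$ has a section that does not vanish at $x$. This section extends to $X$, and thus $M$ is base point free.

Since $H^1(2M)=H^2(M)=0$, Theorem~\ref{thm:reg} applies to $\cO_X(3M)=\cO_X(A)$. It shows that $\bigoplus_jH^0(jA)$ is generated in degree one. So $A$ is very ample and the embedding is projectively normal. A non-degenerate surface in $\bP^N$ has degree at least $N-1$, whence $N\leq A^2+1\leq72^2d^3+1$.

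Finally, let $\cI$ be the ideal sheaf of $X$. Projective normality gives $H^1(\cI(3))=0$. For $i\geq2$, the group $H^i(\cI(4-i))$ is a quotient of $H^{i-1}(X,(4-i)A)=0$. By Theorem~\ref{thm:reg}, $\cI(4)$ is globally generated.
\end{proof}

\section{Minimal partial du Val resolutions}
We recall the construction of \cite[Section 3]{Chen}. Let $(X_c,\sF_c)$ be a canonical model of general type, and let $g:(X^m,\sF^m)\to(X_c,\sF_c)$ be the minimal resolution of those singular points of $X_c$ that are not terminal for $\sF_c$. By the \emph{degree} of a curve on $X^m$ we mean its intersection number with $K_{\sF^m}$. According to \cite[Theorem III.3.2]{McQ}, each exceptional fiber of $g$ is one of the following.
\begin{enumerate}[(a)]
\item A chain of smooth rational curves of degree $0$.
\item A smooth rational curve of degree $1$, to which are attached two smooth rational curves of degree $-1$ and self-intersection $-2$, and a possibly empty chain as in (a).
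\item A cycle of smooth rational curves of degree $0$, or a nodal rational curve of degree $0$.
\end{enumerate}
The point of $X_c$ is a quotient singularity in cases (a) and (b), and a cusp in case (c). Contracting all smooth rational $g$-exceptional curves of self-intersection $-2$ factors $g$ as
\[(X^m,\sF^m)\xrightarrow{\ h\ }(X,\sF)\xrightarrow{\ f\ }(X_c,\sF_c).\]
Here $X$ is the relative canonical model of $X^m$ over $X_c$, so $K_X$ is positive on every $f$-exceptional curve. The singularities of $X$ are the du Val points created by $h$ and the singular terminal points of $X_c$. They are all rational, so $X$ is projective by \cite[Theorem 2.3]{Art}.

\begin{defn}\label{def:SP}
The foliated surface $(X,\sF)$ is the \emph{minimal partial du Val resolution} of $(X_c,\sF_c)$. We write $\cS_P$ for the set of all such $(X,\sF)$ for which $\chi(X_c,mK_{\sF_c})=P(m)$ for every $m\geq0$.
\end{defn}

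\begin{thm}\label{thm:main}
For every $P:\bZ_{\geq0}\to\bZ$ there are a projective morphism $\mu:\cX\to T$ of quasi-projective varieties and a family of foliations $\cF$ on $\cX$ over $T$ with the following property. For each $(X,\sF)\in\cS_P$ there are a point $t\in T$ and an isomorphism $X\cong\cX_t$ which identifies $T_\sF\subset T_X$ with $T_\cF|_{\cX_t}\subset T_{\cX_t}$.
\end{thm}

\begin{proof}
We may assume that $\cS_P$ is not empty. Let $v,w,r$ be the numbers determined by $P$ in Proposition~\ref{prop:index}, and put
\[d=\left\lfloor r^2(w+4rv)^2/v\right\rfloor.\]
In the first three steps $(X,\sF)$ is any member of $\cS_P$, with $f,g,h$ as above.

\begin{enumerate}[wide,itemsep=8pt]
\item \emph{Claim. We have $K_\sF=f^*K_{\sF_c}$, and both $rK_\sF$ and $rK_X$ are Cartier.}

Let $E$ be the sum of the curves of degree $-1$ in the fibers of type (b). The list shows that $K_{\sF^m}-\frac12E$ is zero on every $g$-exceptional curve, so it equals $g^*K_{\sF_c}$. Since $h$ contracts $E$, pushing forward gives $K_\sF=f^*K_{\sF_c}$.

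Hence $rK_\sF$ is Cartier, except possibly over the cusps. There $K_{\sF^m}$ is Cartier and zero on the curves contracted by $h$. As du Val points are rational, it descends to a Cartier divisor on $X$ by \cite[Corollary 2.6]{Art}. The divisor $K_X$ is Cartier at the du Val points. At a terminal point of type $\frac1n(1,q)$, the index of $K_\sF$ is $n$ by Theorem~\ref{thm:local}(1). So $n$ divides $r$, and $rK_X$ is Cartier there as well.

\item \emph{Claim. The Cartier divisor $H=r(K_X+4rK_\sF)$ is ample, $H^2\leq d$, and both $H-K_X$ and $H-K_X-K_\sF$ are nef and big.}

By (1), $L=rK_\sF$ is a nef and big Cartier divisor. We first check that $K_X+3L$ is nef. By Lemma~\ref{lem:nonvan}, $K_X+kL$ is linearly equivalent to an effective divisor for some $k\leq3$. Let $C$ be a curve. If $C$ is $f$-exceptional, then $L\cdot C=0$ and $K_X\cdot C>0$. Otherwise $L\cdot C\geq1$, and there are two cases.
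\begin{itemize}
\item If $C^2\geq0$, then $C$ is nef, so $(K_X+3L)\cdot C\geq(K_X+kL)\cdot C\geq0$.
\item If $C^2<0$, then $K_X\cdot C>-2$ by \eqref{eq:adj}, so $(K_X+3L)\cdot C>0$.
\end{itemize}
Thus $H=r(K_X+3L)+rL$ is nef and big, and it is positive on every curve. By the Nakai--Moishezon criterion it is ample. The identity
\[H-K_X=(r-1)(K_X+3L)+r(r+3)K_\sF\]
shows that $H-K_X$ and $H-K_X-K_\sF$ are nef and big. By (1) and the projection formula, $K_\sF^2=v$ and $K_\sF\cdot K_X=w$. The Hodge index theorem now bounds the integer $H^2$ by $(H\cdot K_\sF)^2/K_\sF^2=r^2(w+4rv)^2/v$.

\item By Proposition~\ref{prop:embed}, $A=72dH$ embeds $X$ in $\bP^N$, with $N\leq72^2d^3+1$, as a projectively normal surface cut out by quartics.

\emph{Claim. There is an $\omega\in H^0(\bP^N,\Omega_{\bP^N}(7))$ such that}
\[T_\sF=\ker\big(\omega:T_X\to\cO_X(7)\big).\]

Number the coordinates so that $x_1/x_0$ and $x_2/x_0$ are algebraically independent on $X$. The forms
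\[\eta_i=x_0\,dx_i-x_i\,dx_0\in H^0(\bP^N,\Omega_{\bP^N}(2)),\qquad i=1,2,\]
are then a basis of $\Omega_X(2)$ at the generic point of $X$. Their restrictions to $T_\sF$ are sections $s_1,s_2\in H^0(X,K_\sF+2A)$, not both zero.

By (2), $A-K_\sF-K_X$ is nef and big. Lemma~\ref{lem:nonvan} gives a non-zero section of $kA-K_\sF$ with $k\leq3$. Multiplying it by $x_0^{3-k}$, we get a non-zero $u\in H^0(X,3A-K_\sF)$. By projective normality, $us_i\in H^0(X,5A)$ is the restriction of a quintic $G_i$. Put
\[\omega=G_2\eta_1-G_1\eta_2.\]
This form is not zero on $T_X$, and on $T_\sF$ it equals $us_2s_1-us_1s_2=0$. So its kernel has rank one and contains $T_\sF$. Since $T_\sF$ is saturated, the two sheaves are equal.

\item It remains to let the coefficients vary. There are finitely many possible $N$, so we fix one. Let $V=H^0(\bP^N,\cO(4))$ and consider the affine space
\[W=V^{\oplus\dim V}\oplus H^0(\bP^N,\Omega_{\bP^N}(7)).\]
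A point $t\in W$ consists of a list of quartics, with zero scheme $X_t$, and a form $\omega_t$. Call $t$ \emph{good} if $(X_t,\ker\omega_t)$ is isomorphic to a member of $\cS_P$. By (3), it suffices to put the foliated surfaces of all good points in finitely many families.

We do this for the good points of each closed subset $Z\subset W$, by Noetherian induction. We may assume that $Z$ is irreducible and that its good points are dense, since otherwise they lie in finitely many smaller closed sets. It is then enough to construct the family over some dense open subset $T\subset Z$.

Let $\cX\subset\bP^N\times T$ be the zero scheme of the universal quartics, $\mu:\cX\to T$ the projection, and $\omega$ the universal form. Shrink $T$ so that it is smooth and $\mu$ is flat. The locus over which the fibers are geometrically normal and integral is open \cite[Th\'eor\`eme 12.2.4]{EGA}. It contains the good points, so we may assume that it is all of $T$. Then $\cX$ is a normal variety. Define
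\[T_\cF=\ker\big(\omega:T_{\cX/T}\to\cO_\cX(7)\big).\]
This sheaf is saturated in $T_\cX$, because $T_{\cX/T}/T_\cF\subset\cO_\cX(7)$ and $T_\cX/T_{\cX/T}\subset(\mu^*\Omega_T)^*$ are torsion-free. By Lemma~\ref{lem:generic}, after shrinking $T$ we have
\[T_{\cX/T}|_{X_t}=T_{X_t}\quad\text{and}\quad T_\cF|_{X_t}=\ker\omega_t\qquad\text{for all }t\in T.\]
The map $\omega$ is non-zero on a good fiber, so $T_\cF$ has rank one. Thus $\cF$ is the required family of foliations.\qedhere
\end{enumerate}
\end{proof}

\begin{rmk}\label{rmk:cotangent}
In \cite{Chen} a foliation $\cF$ is also recorded by the image $\Omega_\cF$ of $\Omega_\cX^{**}\to T_\cF^*$, and the definition of a family asks that $\Omega_\cX^{**}\to\Omega_\cF$ factor through $\Omega_{\cX/T}^{**}$. By Definition~\ref{def:family}, the map to $T_\cF^*$ factors in this way. To meet the literal wording, it is therefore enough to shrink $T$ in step (4) until $\Omega_\cX^{**}\to\Omega_{\cX/T}^{**}$ is onto.

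Take a projective resolution $\pi:\cY\to\cX$. Shrink $T$ so that $\Omega_T$ is free, $\cY\to T$ is smooth, $\pi$ resolves every fiber, and the sheaves $R^1\pi_*\cO_\cY$, $\pi_*\Omega_{\cY/T}$ and $\Omega_{\cX/T}^{**}$ commute with restriction to fibers. A good fiber $X_t$ has quotient singularities, so $R^1\pi_{t*}\cO_{\cY_t}=0$, and $\pi_{t*}\Omega_{\cY_t}=\Omega_{X_t}^{**}$ by \cite[Lemma 1.11]{Ste}. By Nakayama's lemma and properness, over a neighborhood of $t$ we have $R^1\pi_*\cO_\cY=0$, and $\pi_*\Omega_{\cY/T}\to\Omega_{\cX/T}^{**}$ is onto. Pushing forward
\[0\to\cO_\cY^{\oplus\dim T}\to\Omega_\cY\to\Omega_{\cY/T}\to0\]
shows that $\pi_*\Omega_\cY\to\Omega_{\cX/T}^{**}$ is onto, and this map factors through $\Omega_\cX^{**}$. By Lemma~\ref{lem:generic} we may then also assume that $\Omega_\cF$ restricts to $\Omega_\sF$ on each good fiber.
\end{rmk}

\section{An application}
The function $P$ entered the proof of Theorem~\ref{thm:main} only through three numbers. We therefore obtain the boundedness result of \cite{Pas} in an explicit form, without first showing that only finitely many Hilbert functions occur.

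\begin{cor}\label{cor:num}
Fix rational numbers $v>0$ and $w$, and an integer $r\geq1$. Consider the canonical models $(X_c,\sF_c)$ with $K_{\sF_c}^2=v$, $K_{\sF_c}\cdot K_{X_c}=w$ and $i_\bQ(\sF_c)=r$. Their minimal partial du Val resolutions $(X,\sF)$ are bounded in the sense of Theorem~\ref{thm:main}.

Moreover, let $d=\lfloor r^2(w+4rv)^2/v\rfloor$. Then $|72dr(K_X+4rK_\sF)|$ embeds $X$ in $\bP^N$, with $N\leq72^2d^3+1$, as an intersection of quartics, and $\sF$ is defined by a section of $\Omega_{\bP^N}(7)$.
\end{cor}
\begin{proof}
Steps (1)--(4) above apply to this set without change.
\end{proof}

\end{document}
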